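\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\pto{\overset{\mathrm{p}}{\to}}
\newcommand\dd{\,{\mathrm d}}
\newcommand\bb[1]{\bigl(#1\bigr)}
\newcommand\op{o_{\mathrm{p}}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cR{\mathcal{R}}

\begin{document}
\title{Optimal rules for Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Achlioptas process, $r$ random edges are offered at each step, and one of them must be added to the graph at once. The question behind the model is how long such choices can postpone the giant component. We answer it asymptotically in $r$: the optimal number of steps is $t^*(r)n$, where
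\[
 1-t^*(r)\sim \frac{e^{-r+\kappa\sqrt r}}{2r},\qquad
 \kappa=\frac{\sqrt\pi}{2}\sum_{j\ge1}\frac{2^{-j}}{\sqrt j}=0.7144\ldots.
\]
More precisely, one differential equation, describing the isolated vertices, determines $1-t^*(r)$ up to a relative error smaller than any power of $1/r$. A finite sequence of bounded-size rules achieves this accuracy while keeping all components of size $O(\log n)$. We also consider the opposite problem of creating a giant component as early as possible. When the offered edges form a complete multipartite graph, as in the adjacent edge, triangle and da Costa models, we solve this problem exactly: no online rule beats the greedy one.
\end{abstract}

\section{Introduction}
Fix an integer $r\ge2$, and let $G_0$ be the graph on $[n]$ with no edges. At each step, vertices $v_1,\ldots,v_{2r}$ are drawn independently and uniformly from $[n]$, and the edges $e_i=v_{2i-1}v_{2i}$, $1\le i\le r$, are \emph{offered}. A \emph{rule} selects one of them, and adding it to $G_{m-1}$ gives $G_m$. The rule may use $n$, the whole history and extra randomness, but it cannot see future offers. Loops and repeated edges are permitted. This is the \emph{Achlioptas process} with $r$ choices. A \emph{size rule} looks only at the sizes of the components containing $v_1,\ldots,v_{2r}$, and a \emph{bounded-size rule} is a size rule that does not distinguish between sizes above some constant. We write $L_1(G)$ for the number of vertices in a largest component of $G$, and $N_k(G)$ for the number of vertices in components of size $k$.

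For any given bounded-size rule, the \emph{shape} of the phase transition is now known in great detail. Spencer and Wormald~\cite{SW07} showed that there is a critical time, and Riordan and Warnke~\cite{RW17} showed that the behaviour near it is that of the Erd\H os--R\'enyi process. For the Bohman--Frieze rule, Kang and Riordan~\cite{KR} have even found the limiting distribution of the largest non-giant component. Achlioptas's question, however, concerned the \emph{location} of the transition: how far can a rule move it? The optimum has not been determined for any $r\ge2$.

\begin{definition}[Asymptotic notation]
Probabilistic statements refer to $n\to\infty$ with $r$ fixed. Thus \emph{whp} means with probability tending to $1$, while $\pto$ is convergence in probability and $X=\op(n)$ means $X/n\pto0$. We write $G_{tn}$ for $G_{\lfloor tn\rfloor}$ and call $t$ the \emph{time}. For quantities not involving $n$, the symbols $O(\cdot)$, $o(\cdot)$ and $\sim$ refer to $r\to\infty$, uniformly in all other variables.
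\end{definition}

Let $t^*(r)$ be the supremum of the times $t$ for which some rule achieves $L_1(G_{tn})=\op(n)$. Here is our main result.

\begin{theorem}\label{th_main}
As $r\to\infty$,
\[
 1-t^*(r)\sim \frac{e^{-r+\kappa\sqrt r}}{2r},
 \qquad\text{where}\qquad
 \kappa=\frac{\sqrt\pi}{2}\sum_{j\ge1}\frac{2^{-j}}{\sqrt j}.
\]
\end{theorem}

We prove a more accurate statement, which also identifies the obstruction. Put
\begin{equation}\label{gdef}
 g(x)=2-(1-x)^{2r}-(1-x^2)^r,
\end{equation}
an increasing function on $[0,1]$, and let $\iota$ solve
\begin{equation}\label{iota}
 \iota'(t)=-g(\iota(t)),\qquad \iota(0)=1.
\end{equation}
Then $\iota(t)$ is the proportion of isolated vertices at time $t$ under a rule that always destroys as many of them as it can. The function $\iota(t)+t-1$ is convex, vanishes at $0$ with slope $-1$, and is positive at $1$. It therefore has exactly one positive zero, which we call $\tau_r$.

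\begin{theorem}[Delaying the giant]\label{th_delay}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every $r\ge2$ and $t>\tau_r$ there is a $c>0$ such that, under any rule, $L_1(G_{tn})\ge cn$ whp.
\item[\textup{(ii)}] For every sufficiently large $r$ there are a time
\[
 T\ge \tau_r-e^{-r^{1/4}}(1-\tau_r)
\]
and a rule under which $L_1(G_{Tn})=O(\log n)$ whp. This rule applies finitely many bounded-size rules in turn, switching at deterministic times.
\end{enumerate}
\end{theorem}

A graph with $tn$ edges and few cycles has about $(1-t)n$ components. So part (ii) says that one can keep the process subcritical until almost all of its components are isolated vertices, even though the number of isolated vertices is essentially as small as possible.

Our last result concerns the opposite aim, of creating a giant component early. Let $H$ be a graph on $[\ell]$. In the \emph{$H$-process}, independent uniform vertices $v_1,\ldots,v_\ell$ are drawn at each step, and the offered edges are the $v_iv_j$ with $ij\in E(H)$. Several standard models have $H$ complete multipartite. Stars and the triangle give the adjacent edge and triangle models of~\cite{DM10}, the graphs $K_{m,m}$ give the model of~\cite{dCDGM}, and $K_\ell$ gives the $\ell$-vertex rules of~\cite{RW17}. For such $H$ the \emph{greedy rule} takes a vertex $v_i$ whose component is largest, and joins it to a vertex $v_j$ whose component is largest subject to $ij\in E(H)$. Ties go to the smallest index.

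\begin{theorem}[Accelerating the giant]\label{th_acc}
Let $H$ be a complete multipartite graph with at least two parts. There is a constant $t_H\le1$ with the following properties in the $H$-process. If $t<t_H$, then $L_1(G_{tn})=\op(n)$ under every rule. If $t>t_H$, then under the greedy rule $L_1(G_{tn})/n$ converges in probability to a positive constant.
\end{theorem}

The constant $t_H$ is determined by the triangular system of differential equations~\eqref{alpha}.

\subsection{Comparison with earlier work}
Most previous work on the location of the threshold is for $r=2$. Bohman and Frieze~\cite{BF01} proved that $t^*(2)\ge0.535$. By solving numerically the equations for a suitable bounded-size rule, Spencer and Wormald~\cite{SW07} reached $0.829$, and simulations of the product rule suggest $0.888$~\cite{ADS}. Bohman, Frieze and Wormald~\cite{BFW} proved that $t^*(2)<1$, and Cob\^arzan~\cite{Cob} improved their bound to $0.9455$ by combining a lower bound on the number of isolated vertices with an edge count. Part~(i) of Theorem~\ref{th_delay} is this argument for general $r$, and we claim no novelty for its idea. Cob\^arzan suggested lowering the bound by taking larger components into account. Part~(ii) shows that for large $r$ there is almost nothing to be gained in this or any other way. The offline problem, in which all offers are known in advance, is a different one; for $r=2$ it was solved by Bohman and Kim~\cite{BKim}.

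Processes with $r$ choices were studied by Krivelevich, Loh and Sudakov~\cite{KLS} in connection with small subgraphs. It is known that when the number of choices tends to infinity, merging the smallest available components can postpone the giant until time $1-o(1)$; see Riordan and Warnke~\cite{RW12}. Our rule refines this idea. We know of no earlier determination of the rate at which $t^*(r)$ tends to $1$, even on the exponential scale.

Bounds for the acceleration problem with two disjoint edges were given by Flaxman, Gamarnik and Sorkin~\cite{FGS}, by Bohman and Kravitz~\cite{BKr}, and in~\cite{SW07}. The closest exact result known to us is that of Beveridge, Bohman, Frieze and Pikhurko~\cite{BBFP}, who showed that the product rule is optimal when two players with opposite aims move alternately. The proof of Theorem~\ref{th_acc} uses the classical comparison principle for cooperative differential equations~\cite{Kamke}. The point is to find coordinates, those of the majorization order, in which it applies.

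\begin{remark}
Our results leave $t^*(2)$ undetermined, and we do not know whether the product rule attains the asymptotics in Theorem~\ref{th_main}. Theorem~\ref{th_acc} does not cover disjoint offered edges; see Remark~\ref{rem_disjoint}.
\end{remark}

\subsection{Outline of the method}
The main work is in Theorem~\ref{th_delay}(ii), and we first describe it informally. We treat the component sizes in increasing order, merging the components of the current size $x$ in pairs until very few remain. From then on the survivors are \emph{overdue}, and we merge them whenever they are offered. A component of size $x$ is offered at rate $2rx$. Hence, if size $x$ is finished at time $t$, the proportion of its survivors lasting until time $1$ is about
\[
 \exp\bb{-2rx(1-t)}.
\]
We want size $1$ to leave the most survivors, so we need $x(1-t)$ to be smallest for $x=1$.

With perfect pairing the sizes would be $1,2,4,\ldots$, and $x(1-t)$ would equal $1/2$ each time. But pairs are no longer offered once the current size occupies a proportion of the vertices of order $r^{-1/2}$. The remaining components must then be removed one at a time. For $x=1$ this reduces $x(1-t)$ to about $(1-\kappa/\sqrt r)/2$, which explains the formula in Theorem~\ref{th_main}. The same loss recurs in every later doubling, and we need order $r$ doublings. The difficulty is to stop these losses from accumulating.

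There are two ingredients. First, a step that removes just one component of size $x$ usually creates one of size $3x$, which can be left alone throughout the next doubling. While nearly all components have about the same size, this more than repays the loss, and a small surplus builds up. Second, we spend part of that surplus on deliberately merging a small fraction of the components in threes. This spreads out the sizes, and yields a recursion that pushes $x(1-t)$ back up whenever it is close to $1/2$.

\section{The isolated vertices}

\begin{proof}[Proof of Theorem~\ref{th_delay}(i)]
Write $I_m=N_1(G_m)$. The decrease $I_m-I_{m+1}$ is at most the sum of the indicators of two events: that some $v_i$ is isolated, and that some offered edge has both ends isolated. Given the past, this sum has expectation $g(I_m/n)$. By the Azuma--Hoeffding inequality, whp
\[
 I_{m_2}\ge I_{m_1}-\sum_{m_1\le m<m_2}g(I_m/n)-n^{2/3}
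 \qquad\text{for all }m_1\le m_2\le tn.
\]
Take $m_2=\lfloor tn\rfloor$, and let $m_1$ be the last step up to $m_2$ with $I_{m_1}\ge n\iota(m_1/n)$. As $g$ is increasing, we obtain $I_{m_2}\ge n\iota(t)-2n^{2/3}$.

Call a step \emph{internal} if its edge lies inside a component. The number of components of $G_m$ is $n-m$ plus the number of internal steps so far, and it is at least $I_m$. Setting $\eps=\iota(t)+t-1>0$, it follows that whp at least $\eps n-3n^{2/3}$ of the first $tn$ steps are internal. While $L_1\le cn$, the probability that an internal edge is offered is at most $rc$. For $c=\eps/(2rt)$, whp at most $2\eps n/3$ of the first $tn$ steps are internal steps taken while $L_1\le cn$. Hence whp $L_1(G_{tn})>cn$.
\end{proof}

The constant $\kappa$ enters through the decreasing function
\[
 h(x)=\frac{(1-x^2)^r}{2-(1-x^2)^r}=\sum_{j\ge1}2^{-j}(1-x^2)^{rj},\qquad 0\le x\le 1.
\]
Since $\int_0^1(1-x^2)^s\dd x=\frac12\sqrt{\pi/s}+O(s^{-3/2})$, we have
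\begin{equation}\label{Wdef}
 \int_0^1h(x)\dd x=W+O(r^{-3/2}),\qquad\text{where}\quad W=\kappa/\sqrt r.
\end{equation}

\begin{lemma}\label{l_tau}
We have $1-\tau_r\sim e^{-r+\kappa\sqrt r}/(2r)$.
\end{lemma}
\begin{proof}
Write $g=a+b$, with $a(x)=1-(1-x)^{2r}$ and $b(x)=1-(1-x^2)^r\le rx^2$, and set $x_0=r^{-9/10}$. On $[x_0,1]$ we have $a=1-O(e^{-r^{1/10}})$. Since $1/(1+b)=(1+h)/2$,
\[
 \int_{x_0}^1\frac{\dd x}{g(x)}=\frac{1+W}{2}-x_0+O(r^{-3/2}).
\]
On $(0,x_0]$ we have $0\le 1/a-1/g\le b/a^2=O(1/r+rx^2)$. Moreover,
\[
 \frac1a=1+\frac{a'}{2ra}-\frac{x(1-x)^{2r-1}}{a},
\]
and the last fraction is at most $1/(2r)$. Thus, uniformly in $0<y\le x_0$,
\begin{equation}\label{hit}
 \int_y^1\frac{\dd x}{g(x)}=\frac{1+W}{2}+\frac1{2r}\log\frac1{a(y)}+O(r^{-3/2}).
\end{equation}
The left-hand side is the time at which $\iota$ reaches $y$. For $y=e^{-r/2}$ it equals $3/4+o(1)<1-y$, so this time precedes $\tau_r$. Consequently $\xi=1-\tau_r=\iota(\tau_r)$ is less than $e^{-r/2}$, and $a(\xi)\sim2r\xi$. Now take $y=\xi$ in~\eqref{hit}, so that the left-hand side is $1-\xi$.
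\end{proof}

Theorem~\ref{th_main} follows from Theorem~\ref{th_delay} and Lemma~\ref{l_tau}. In the next two sections we prove Theorem~\ref{th_delay}(ii), assuming throughout that $r$ is large.

\section{A schedule of bounded-size rules}

\subsection{The deterministic limit}
Say that graphs $F=F^{(n)}$ on $[n]$ have \emph{profile} $(\varphi_k)_{k\ge1}$ if, for some constants $C$ and $b>1$,
\[
 |N_k(F)-\varphi_kn|\le n^{1/2}(\log n)^C\ \text{ for all }k,
 \qquad\text{and}\qquad \sum_k b^kN_k(F)\le Cn.
\]
In this case $\varphi$ is a probability distribution with an exponential tail, $L_1(F)=O(\log n)$, and $\sum_kkN_k(F)/n$ tends to the mean of $\varphi$. We use the main technical result of Riordan and Warnke~\cite{RWsub} in the following form.

\begin{theorem}[\cite{RWsub}]\label{RW}
Let $\cR$ be a size rule using $\ell$ random vertices per step. Let $F$ have a profile $\varphi$ with mean $\chi$, and let $0<s<1/(\ell(\ell-1)(\chi+1))$. There are distributions $\rho(t)$, $0\le t\le s$, depending only on $\varphi$ and $\cR$, such that whp, for all $i\le sn$, the graph obtained from $F$ by $i$ steps of $\cR$ has profile $\rho(i/n)$, with constants independent of $i$.
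\end{theorem}

Suppose that we start from the empty graph and apply finitely many size rules in turn, each for a deterministic length of time. Repeated use of Theorem~\ref{RW} shows that whp $G_{tn}$ has a deterministic profile $\rho(t)$, and hence $L_1(G_{tn})=O(\log n)$, for as long as the \emph{susceptibility}
\[
 \chi(t)=\sum_kk\rho_k(t)
\]
stays bounded. Let $U,V$ be the sizes at the ends of the edge that the current rule selects when presented with $2r$ independent sizes of law $\rho(t)$. For every $f$ of at most polynomial growth,
\begin{equation}\label{ode}
 \frac{\mathrm d}{\mathrm dt}\sum_kf(k)\frac{\rho_k(t)}k=\E\bb{f(U+V)-f(U)-f(V)}.
\end{equation}
Indeed, for finitely supported $f$ this follows from the Azuma--Hoeffding inequality, as the probability that two of the $v_i$ lie in one component tends to $0$. The exponential tails give the general case.

From here to the end of Section~\ref{sec_dead} we work only with $\rho(t)$, so $n$ plays no further role. The \emph{mass} of a set $S$ of sizes is $\sum_{k\in S}\rho_k$, and its \emph{count} is $\sum_{k\in S}\rho_k/k$. The \emph{number of steps} of a given kind in a time interval is the integral, over that interval, of the probability of such a step. By~\eqref{ode}, we may calculate changes in masses and counts by adding up the effects of steps. In particular, the total count is
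\begin{equation}\label{N}
 N(t)=1-t,
\end{equation}
and for each $x$, both the mass and the count of $[1,x)$ are non-increasing.

\subsection{The rules}
Set
\[
 \zeta=e^{-r^{1/3}},\quad \eta=\frac{\log r}{\sqrt r},\quad \beta=r^{-1/10},\quad
 d=\lceil r^{1/10}\rceil,\quad \lambda=2^{1/d},\quad J=\lceil r^{9/20}\rceil.
\]
Note that $W=o(\eta)$, $d\eta=o(\beta)$ and $JW=o(1)$.

There are $2r$ \emph{rounds}. Round $j$, for $0\le j<2r$, deals with the sizes in $[y_j,2y_j)$, where $y_j=\frac34\cdot2^j$. We divide this interval into \emph{classes}. If $j<J$ there are two,
\[
 B_j=[\tfrac34\cdot2^j,\,2^j)\qquad\text{and}\qquad A_j=[2^j,\,\tfrac32\cdot2^j).
\]
If $j\ge J$ there are $d$, each of the form $[x,\lambda x)$. In total there are at most $r^2$ classes, and each has the form $I=[x,x^+)$ with $x^+\le 3x/2$.

The classes are treated in increasing order. While $I=[x,x^+)$ is the current class, a component is \emph{overdue} if its size is less than $x$. We use two bounded-size rules. Each has a list of types of edge, and selects the first offered edge of the earliest type available. We describe an end of an edge by the size of its component.
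\begin{itemize}
\item The list for $\cP_I$ is: edges with an overdue end; edges with both ends in $I$; edges with one end in $I$ and the other of size at least $x^+$. The resulting steps are called \emph{overdue}, \emph{double} and \emph{single}.
\item The list for $\cT_I$ is: edges with an overdue end; edges with one end in $I$ and the other in $2I=[2x,2x^+)$. The resulting steps are called \emph{overdue} and \emph{triple}.
\end{itemize}
If no edge of a listed type is offered, the rule selects $e_1$ and the step is \emph{idle}. Single, idle and overdue steps are called \emph{irregular}.

Let $c_0$ be the count of $I$ when it becomes current. If $j<J$ or $xc_0<\eta$, we apply $\cP_I$ until the mass of $I$ is at most $\zeta$. Otherwise, we apply $\cP_I$ until the count of $I$ is $c_0/2$, then $\cT_I$ for time $\beta c_0/(2-\beta)$, and then $\cP_I$ again until the mass of $I$ is at most $\zeta$. At that point, at time $t_I$ say, $I$ is \emph{finished} and the next class becomes current. All these times are defined in terms of $\rho$, so they are deterministic.

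Each finished class adds at most $\zeta$ to the overdue mass $\omega$, so at all times
\begin{equation}\label{omega}
 \omega\le r^2\zeta.
\end{equation}

\subsection{Counting steps}
We have not yet shown that $\chi$ stays bounded. The upper bounds in this subsection hold on any initial part of the schedule on which it does. Lemma~\ref{l_chi} will then show that the whole schedule can be completed.

Consider a round dealing with $[y,2y)$. The count of $[y,\infty)$ is at most $1/y$. A step that is not overdue decreases it by one. An overdue step increases it by at most one, and has probability at most $2r\omega$. Hence
\begin{equation}\label{round}
 \text{the round lasts at most $2/y$, and has $O(r^3\zeta/y)$ overdue steps.}
\end{equation}

\begin{lemma}\label{l_pair}
Let $I=[x,x^+)$ be a class. Any one application of $\cP_I$ in the schedule has at most $(1+o(1))W/x$ single steps, and $o(W/x)$ idle or overdue steps. If it takes the mass of $I$ from at least $1/2$ down to $\zeta$, then at least $(2/3-o(1))W/x$ single steps occur while this mass is at most $1/2$.
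\end{lemma}
\begin{proof}
Let $p\ge\zeta$ and $c$ be the mass and count of $I$, so $xc\le p\le3xc/2$. Put $q=p/(1-\omega)$, $P=(1-q^2)^r$ and $Q=(1-q)^{2r}$. Given that a step is not overdue, it is double, single or idle with probabilities $1-P$, $P-Q$ and $Q$. These steps reduce the count of $I$ by $2$, $1$ and $0$. An overdue step affects this count only if both ends of its edge have size less than $x^+$. By~\eqref{omega}, this has probability at most $2r\omega(\omega+p)=o(p)$. Since $g(q)=2-P-Q\ge p$, we conclude that
\[
 c'=-(1+o(1))g(q).
\]
We may therefore use $c$ as the variable of integration. Up to factors $1+o(1)$, the numbers of single and idle steps are
\[
 \int\frac{P-Q}{2-P-Q}\dd c\qquad\text{and}\qquad\int\frac{Q}{2-P-Q}\dd c.
\]
For the first integrand,
\[
 0\le h(q)-\frac{P-Q}{2-P-Q}=\frac{2Q(1-P)}{(2-P)(2-P-Q)}\le2Q\le2e^{-2rxc}.
\]
As $h(q)\le h(xc)$, the upper bound for single steps follows from~\eqref{Wdef}. Under the last hypothesis of the lemma, $c$ runs through the whole of $[\zeta/x,1/(3x)]$. On this range $p\le1/2$ and $q\le(3/2+o(1))xc$, so~\eqref{Wdef} gives the lower bound as well.

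The second integral is at most
\[
 \int_{2\zeta/(3x)}^\infty\frac{\dd c}{e^{2rxc}-1}=O\Bigl(\frac{\log(1/\zeta)}{rx}\Bigr)=O(r^{-2/3}/x)=o(W/x).
\]
Overdue steps are covered by~\eqref{round}.
\end{proof}

\begin{lemma}\label{l_class}
Let $I=[x,\lambda x)$ be a class in a round $j\ge J$. There are $O(\eta/x)$ irregular steps while $I$ is current. If $I$ is finished after being current for time $D$, then the numbers of double and triple steps are $(1-\beta)D+O(\eta/x)$ and $\beta D+O(\eta/x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l_pair}, the rule $\cP_I$ makes $O(W/x)$ irregular steps. If $xc_0<\eta$, it also makes only $O(\eta/x)$ double steps, so $D=O(\eta/x)$ and we are done.

Suppose that $xc_0\ge\eta$, so $W/x=o(c_0)$. The first application of $\cP_I$ has $(1/4+o(1))c_0$ double steps, each creating a component in $2I$, and $o(c_0)$ other steps. Since $\cT_I$ is applied for time $o(c_0)$, both $I$ and $2I$ have count at least $c_0/5$ throughout its application, and hence mass at least $\eta/5$. A step of $\cT_I$ is therefore idle with probability at most $(1-\eta^2/25)^r\le1/r$. With~\eqref{round}, this proves the first statement.

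It follows that there are $\beta c_0/(2-\beta)+O(\eta/x)$ triple steps. Each of them removes one component from $I$, and each double step removes two. So there are $(1-\beta)c_0/(2-\beta)+O(\eta/x)$ double steps, and $D=c_0/(2-\beta)+O(\eta/x)$.
\end{proof}

In summary, a round dealing with $[y,2y)$ has
\begin{equation}\label{few}
 O(d\eta/y)=o(\beta/y)\text{ irregular steps},\quad\text{and}\quad O(\beta/y)\text{ non-double steps}.
\end{equation}

\subsection{The susceptibility}
Irregular steps can involve arbitrarily large components. We now check that they are too rare to create a giant.

\begin{lemma}\label{l_chi}
Throughout round $j$ we have $\chi\le80y_j$. In particular, the schedule is completed at a finite time $T$, and whp $L_1(G_{Tn})=O(\log n)$.
\end{lemma}
\begin{proof}
Write $y=y_j$. By~\eqref{ode} with $f(k)=k^2$, we have $\chi'=2\E[UV]$. In a double or triple step, $UV\le8y^2$. For the other steps, note that given the types of all offered edges, the sizes at the ends of any one of them are distributed as two independent samples from $\rho$, conditioned on the type of that edge.

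Given that the step is overdue, the mean of $UV$ is at most $2(2y\omega)\chi/\omega=4y\chi$.

Let $p$ be the mass of the current class. If $p\le1/2$, the sizes above this class have mass at least $1/3$, so given that the step is single, the mean of $UV$ is at most $6y\chi$. If $p>1/2$, we use instead that in a single step none of the other $r-1$ edges has both ends in the class. Thus single steps contribute at most $r(3/4)^{r-1}\chi^2$ to $\E[UV]$.

Finally, let $\pi$ be the probability that a given edge is of no listed type. Idle steps have probability $\pi^r$, and contribute at most $\pi^{r-1}\chi^2\le(2\pi^r+2^{1-r})\chi^2$.

Consequently, as long as $\chi\le100y$,
\[
 \chi'\le(16+o(1))y^2+O(y^2)\Pr(\text{the step is irregular}).
\]
Suppose that $\chi\le40y$ at the start of the round, as is the case for $j=0$. By~\eqref{round} and the first part of~\eqref{few}, during the round $\chi$ increases by at most $(32+o(1))y$. So it stays below $80y_j=40y_{j+1}$, and the lemma follows by induction.
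\end{proof}

\section{Finishing each class in time}\label{sec_dead}
The only integer in $A_0$ is $1$, and this class is finished when $1-t$ is about $(1-W)/2$. Our aim is to show that every other class $I=[x,x^+)$ does better:
\begin{equation}\label{deadline}
 x(1-t_I)\ge\tfrac12\bb{1-\tfrac34W}.
\end{equation}
By~\eqref{N}, this amounts to a lower bound on the total count at time $t_I$.

\subsection{The early rounds}
Let $s_j$ be the time at which round $j$ starts, and set
\[
 u_j=2^jN(s_j)\qquad\text{and}\qquad\sigma=r^{-1/15}.
\]
Note that $\beta=o(\sigma)$ and $\sigma=o(JW)$.

\begin{lemma}\label{l_early}
Every class other than $A_0$ in a round $j<J$ satisfies~\eqref{deadline}. Moreover, $u_J\ge1+2\sigma$, and at time $s_J$ the interval $A_J=[2^J,\frac32\cdot2^J)$ has mass $1-o(1)$.
\end{lemma}
\begin{proof}
Consider round $j<J$, and write $k=2^j$. Double steps do not decrease the mass of $A_j\cup A_{j+1}$. By Lemma~\ref{l_pair} there are $O(W/k)$ other steps, and each removes at most $6k$ vertices from these two classes. Hence the mass of $A_{j+1}$ at time $s_{j+1}$ is at least that of $A_j$ at time $s_j$, minus $O(W)$. Since $JW=o(1)$, we see that $A_j\cup A_{j+1}$ has mass $1-o(1)$ throughout round $j$, and that $A_j$ itself has mass $1-o(1)$ from time $s_j$ until it becomes current. This also proves the statement about $A_J$.

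Let $Z$ be the count of $[3k/2,\infty)$, and let $z_j$ be its value at time $s_j$. A step merging two components of $B_j\cup A_j$ leaves $N+Z$ unchanged. Any other single step decreases $N+Z$ by one, and no step decreases it by more than two. In a single step for $B_j$, the larger end lies in $A_j$ with probability $1-o(1)$. By Lemma~\ref{l_pair}, the total decrease of $N+Z$ in the round is therefore at most $(1+o(1))W/k$. Since $Z\le N$, this gives
\begin{equation}\label{urec}
 u_{j+1}\ge u_j+2^jz_j-(1+o(1))W.
\end{equation}

Next we bound $z_{j+1}$, the count of $[3k,\infty)$ at the end of the round. Consider a single step for $A_j$, made while $A_j$ has mass at most $1/2$. With probability $1-o(1)$ its larger end lies in $A_{j+1}=[2k,3k)$, and then it adds one to the count of $[3k,\infty)$. Double and single steps never decrease this count. So Lemma~\ref{l_pair} gives $z_{j+1}\ge(2/3-o(1))W/k$, that is,
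\[
 2^{j+1}z_{j+1}\ge(4/3-o(1))W.
\]

Now $u_0=1$, so~\eqref{urec} gives $u_1\ge1-(1+o(1))W$ and $u_{j+1}\ge u_j+(1/3-o(1))W$ for $1\le j<J$. Hence
\[
 u_j\ge1-\tfrac34W+\tfrac14(j-2)W\qquad(2\le j\le J).
\]
In particular, $u_J\ge1+2\sigma$. For $I=A_j$ with $j\ge1$, the left-hand side of~\eqref{deadline} is $u_{j+1}/2$, so~\eqref{deadline} holds. The class $B_j$ has count $o(1/k)$ at time $s_j$, so it is finished in time $o(1/k)$. For this class the left-hand side of~\eqref{deadline} is therefore $\frac34u_j-o(1)\ge\frac34-o(1)$.
\end{proof}

\subsection{The later rounds}
Call $x$ a \emph{grid point} if $x=y_J\lambda^i\le y_{2r}$ for some integer $i\ge0$. Let $t(x)$ be the time at which the last class below $x$ is finished, and set
\[
 M(x)=N(t(x))\qquad\text{and}\qquad u(x)=xM(x).
\]
We shall use the following observation several times. Let $x_1\le x_2\le2x_1$ be grid points, and let $a$ and $b$ be the counts of $[1,x_2)$ and $[x_2,\infty)$ at time $t(x_1)$. Every double step between $t(x_1)$ and $t(x_2)$ reduces the count of $[1,x_2)$ by two, so there are at most $a/2$ of them. By~\eqref{few},
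\begin{equation}\label{halve}
 M(x_1)=a+b\qquad\text{and}\qquad M(x_2)\ge a/2+b-O(\beta/x_1).
\end{equation}

\begin{lemma}\label{l_late}
For every grid point $x$ we have $u(x)\ge(1+\sigma)/2$. Consequently, every class in a round $j\ge J$ satisfies~\eqref{deadline}.
\end{lemma}
\begin{proof}
The second statement follows from the first: for $I=[x,\lambda x)$ we have $x(1-t_I)=u(\lambda x)/\lambda\ge1/2$, because $\lambda-1=O(\beta)=o(\sigma)$.

We begin with $x\le2y_J$. Write $k=2^J$, and apply~\eqref{halve} with $x_1=y_J=3k/4$ and $x_2=x$. This gives
\[
 kM(x)\ge(u_J+kb)/2-O(\beta).
\]
If $x\le k$, then $b$ is at least the count of $A_J$, so $kb\ge2/3-o(1)$ by Lemma~\ref{l_early}, and $u(x)\ge5/8-o(1)$. If $x>k$, then $u(x)\ge1/2+\sigma-O(\beta)$. For $2y_J<x\le4y_J$, \eqref{halve} gives $u(x)\ge u(x/2)-O(\beta)$. As $\beta=o(\sigma)$, the lemma holds for all $x\le4y_J$.

Now let $x>4y_J$, and let $x'$ be the smallest grid point that is at least $x/3$. Thus $x'=(1+o(1))x/3$.

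\begin{claim}\label{cl_mass}
We have $x\bb{M(x')+M(x/2)}\ge3-o(1)$.
\end{claim}

We first complete the proof assuming the claim. Follow the count of $[x,\infty)$ from time $t(x')$ to time $t(x)$. No double or triple step decreases it. A double step after $t(x/2)$ increases it by one. So does a triple step before $t(x/2)$, since it merges two components smaller than $x$ into one of size at least $3x'$. The two time intervals in question have lengths $M(x/2)-M(x)$ and $M(x')-M(x/2)$, and they involve $O(d)$ classes. Hence, by Lemma~\ref{l_class},
\[
 M(x)\ge(1-\beta)\bb{M(x/2)-M(x)}+\beta\bb{M(x')-M(x/2)}-o(\beta/x).
\]
Rearranging and using Claim~\ref{cl_mass}, we obtain
\begin{equation}\label{key}
 (2-\beta)u(x)\ge(2-6\beta)u(x/2)+3\beta-o(\beta).
\end{equation}
Put $u_*=(1+\sigma)/2$. If $u(x/2)\ge u_*$, then the right-hand side of~\eqref{key} is at least
\[
 (2-\beta)u_*+\beta\bb{3-5u_*-o(1)}\ge(2-\beta)u_*.
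\]
The lemma follows by induction on $x$.

To prove Claim~\ref{cl_mass}, we first show that at time $t(x')$ the mass of $[2x',\infty)$ is $o(1)$. Let $K=\beta^{-1/3}$, and let $s$ be the start of the round dealing with the size $x'/K$. By Lemma~\ref{l_chi} and Markov's inequality, the mass of $[2x',\infty)$ at time $s$ and the mass of $(Kx',\infty)$ at time $t(x')$ are both $O(1/K)$. Between these times, double steps create only components smaller than $2x'$. By~\eqref{few} there are $O(\beta K/x')$ other steps, and each adds at most $Kx'$ vertices to components with sizes in $[2x',Kx']$. So the mass in question is $O(1/K+\beta K^2)=o(1)$.

Let $a$ and $b$ be the counts of $[1,x/2)$ and $[x/2,\infty)$ at time $t(x')$. What we have just shown implies that $ax/2+2bx'\ge1-o(1)$, and so $x(3a/2+2b)\ge3-o(1)$. By~\eqref{halve}, with $x_1=x'$ and $x_2=x/2$,
\[
 M(x')+M(x/2)\ge3a/2+2b-o(1/x).
\]
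This proves the claim.
\end{proof}

\subsection{The overdue components}

\begin{proof}[Proof of Theorem~\ref{th_delay}(ii)]
Let $T$ be the time at which the schedule ends, and set $\delta=1-T$ and $\xi=1-\tau_r$. By Lemma~\ref{l_chi}, it suffices to prove that $\delta\le(1+O(r^4\zeta))\xi$. By~\eqref{N}, $\delta$ is the total count at time $T$, so it is positive. At that time, call all components smaller than $y_{2r}$ overdue. The others have count at most $1/y_{2r}\le2\cdot4^{-r}$. In particular, $\delta\le2r^2\zeta$ by~\eqref{omega}.

Let $\gamma=2r(1-r^2\zeta)^{2r}=2r-O(r^4\zeta)$, and define
\[
 \Phi(t)=\sum_{k\text{ overdue}}\frac{\rho_k(t)}{k}\,e^{-\gamma k(T-t)}.
\]
We claim that $\Phi$ does not increase while any one class is current. The change in the weights contributes $\sum_k\gamma\rho_ke^{-\gamma k(T-t)}$ to $\Phi'$. The weights are non-increasing in $k$, so no step increases $\Phi$. For an overdue size $k$, with probability $2r\rho_k(1-\omega)^{2r-1}\ge\gamma\rho_k$ exactly one of the $2r$ offered vertices is in an overdue component, and this component has size $k$. It is then merged with a component that is not overdue, and its weight is lost. This proves the claim.

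When a class $I=[x,x^+)$ is finished, its count is at most $\zeta/x$. Therefore
\begin{equation}\label{final}
 \delta\le2\cdot4^{-r}+\Phi(T)\le2\cdot4^{-r}+\sum_{I}\frac\zeta x\,e^{-\gamma x(T-t_I)}.
\end{equation}
By Lemma~\ref{l_tau}, the term $2\cdot4^{-r}$ is $O(\zeta\xi)$.

Consider $I=A_0$. While this class is current nothing is overdue, so $\rho_1'=-g(\rho_1)$, and thus $\iota(t_I)=\zeta$. We have $g(z)\le2rz+rz^2\le3rz$ on $[0,1]$. Using the first of these bounds on $[t_I,T]$, and then the second together with $\tau_r-T\le\delta$, we find that
\[
 \zeta e^{-\gamma(T-t_I)}\le e^{O(r^4\zeta)}\iota(T)\le e^{O(r^4\zeta)+3r\delta}\iota(\tau_r)=(1+O(r^4\zeta))\xi.
\]

Now let $I$ be any other class. If $x>1/(r\delta)$, its term in~\eqref{final} is at most $r\zeta\delta$. Otherwise, by~\eqref{deadline},
\[
 \gamma x(T-t_I)=\gamma x(1-t_I)-\gamma x\delta\ge r-\tfrac34\kappa\sqrt r-3,
\]
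so its term is $O(\zeta\xi)$ by Lemma~\ref{l_tau}. There are at most $r^2$ classes, so~\eqref{final} gives
\[
 \delta\le(1+O(r^4\zeta))\xi+r^3\zeta\delta.
\]
Hence $\delta\le(1+O(r^4\zeta))\xi$, as required.
\end{proof}

\section{The greedy rule}
We now prove Theorem~\ref{th_acc}. This section is independent of the previous three. The graph $H$ is fixed, and all asymptotics are as $n\to\infty$.

A rule using $\ell$ random vertices per step is \emph{merging} if any two distinct components with at least $\eps n$ vertices each are joined in the next step with probability at least $\eps^\ell$. We need the following result of Riordan and Warnke.

\begin{theorem}[Theorem 3,~\cite{RW12}]\label{RWc}
Suppose that a merging rule satisfies $N_k(G_{tn})/n\pto\rho_k(t)$ for all fixed $k$ and $t$, where the $\rho_k(t)$ are deterministic. Then $L_1(G_{tn})/n\pto1-\sum_k\rho_k(t)$ for every $t$.
\end{theorem}

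The greedy rule is merging. Indeed, if $|C|\ge|C'|$, it joins $C$ to $C'$ whenever the $v_i$ in the part of $H$ containing $1$ all lie in $C$, and the remaining $v_i$ all lie in $C'$.

For an arbitrary rule, let $w_m$ be the number of internal steps among the first $m$, and define
\[
 a_k(m)=\frac1n\sum_C\min\{|C|,k\}-\frac{kw_m}n,
\]
the sum being over the components of $G_m$. Checking the contribution of each component shows that, for $s\ge2$, the proportion of vertices in components of size at least $s$ is
\begin{equation}\label{Fs}
 F_s(a)=1-sa_{s-1}+(s-1)a_s.
\end{equation}
Call a sequence $a=(a_k)_{k\ge1}$ \emph{admissible} if $1\ge F_2(a)\ge F_3(a)\ge\cdots\ge0$. The admissible sequences form a convex set.

Adding an edge whose ends lie in components of sizes $x$ and $y$ decreases $na_k$ by
\[
 \psi_k(x,y)=\max\bigl\{0,\ \min\{x,k\}+\min\{y,k\}-k\bigr\}.
\]
The only exception is an edge inside a component of size less than $k$, and such an edge is offered with probability $O(k/n)$. For admissible $a$, let $X_1,\ldots,X_\ell$ be independent, with values in $\{1,\ldots,k\}$ and $\Pr(X_i\ge s)=F_s(a)$ for $2\le s\le k$. Set
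\[
 \Psi_k(x_1,\ldots,x_\ell)=\max_{ij\in E(H)}\psi_k(x_i,x_j)
 \qquad\text{and}\qquad D_k(a)=\E\Psi_k(X_1,\ldots,X_\ell).
\]
Then $D_k$ is a polynomial in $a_1,\ldots,a_k$.

\begin{lemma}\label{l_coop}
If $a$ is admissible and $j<k$, then $\partial D_k/\partial a_j\le0$ at $a$.
\end{lemma}
\begin{proof}
View $D_k$ first as a polynomial in $F_2,\ldots,F_k$. Its derivative with respect to $F_s$ is
\[
 \Delta_s=\sum_{i=1}^\ell\E\Bigl[\Psi_k\big|_{X_i=s}-\Psi_k\big|_{X_i=s-1}\Bigr].
\]
On $[1,k]^\ell$ the function $\Psi_k$ is a maximum of non-decreasing affine functions, so it is non-decreasing and convex in each variable. Hence $0\le\Delta_2\le\cdots\le\Delta_k$. Setting $\Delta_1=0$, we deduce from~\eqref{Fs} that
\[
 \partial D_k/\partial a_j=(j-1)\Delta_j-(j+1)\Delta_{j+1}\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_acc}]
Under any rule, the conditional expected decrease of $na_k$ in one step is at most $D_k(a)+o(1)$. For the greedy rule it equals $D_k(a)+o(1)$. To see this, suppose that the greedy rule selects $v_iv_j$. Every edge of $H$ has an end outside the part containing $i$. The size at that end is at most the size at $v_j$, and the size at the other end is at most the size at $v_i$. So $v_iv_j$ maximizes $\psi_k$ for every $k$ simultaneously.

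Each step changes $na_k$ by at most $k$, so the linearly interpolated processes $t\mapsto a_k(tn)$ are tight. By the Azuma--Hoeffding inequality, any subsequential limit $(b_k(t))_{k\ge1}$ in distribution is almost surely Lipschitz in each coordinate and admissible, with
\[
 b_k(0)=1\qquad\text{and}\qquad b_k'\ge-D_k(b)\quad\text{almost everywhere}.
\]
For the greedy rule equality holds. The system
\begin{equation}\label{alpha}
 \alpha_k'=-D_k(\alpha),\qquad\alpha_k(0)=1\qquad(k\ge1)
\end{equation}
is triangular and polynomial, so it has at most one solution. Thus it has a unique solution $\alpha(t)$, which is admissible, and $a_k(tn)\pto\alpha_k(t)$ under the greedy rule.

We show by induction on $k$ that every limit $b$ as above satisfies $b_k\ge\alpha_k$. Suppose that $b_j\ge\alpha_j$ for all $j<k$. The segment from $\alpha(t)$ to $b(t)$ is admissible, so Lemma~\ref{l_coop} gives
\[
 (\alpha_k-b_k)'\le D_k(b)-D_k(\alpha)\le C_k|\alpha_k-b_k|
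\]
for a constant $C_k$. Gronwall's inequality now gives $\alpha_k\le b_k$. Consequently, under any rule,
\begin{equation}\label{L1}
 \frac{L_1(G_{tn})-k}{n}\le1-a_k(tn)\le1-\alpha_k(t)+\op(1)
\end{equation}
for all fixed $k$ and $t$.

Let $\theta(t)=\lim_{s\to\infty}F_s(\alpha(t))$. By~\eqref{Fs} and Theorem~\ref{RWc}, the greedy rule satisfies $L_1(G_{tn})/n\pto\theta(t)$. In particular $\theta$ is non-decreasing. Define
\[
 t_H=\sup\{t:\theta(t)=0\}.
\]
The statement for $t>t_H$ is then immediate. For $t<t_H$ the greedy rule has $L_1(G_{tn})=\op(n)$, so it makes $\op(n)$ internal steps by time $t$. It follows that $1-t=\alpha_1(t)\ge0$, whence $t_H\le1$, and that $\alpha_k(t)\ge1-F_k(\alpha(t))$, which tends to $1$ as $k\to\infty$. Now~\eqref{L1} shows that $L_1(G_{tn})=\op(n)$ under every rule.
\end{proof}

\begin{remark}\label{rem_disjoint}
Lemma~\ref{l_coop} holds for every $H$. What fails for two disjoint edges is the existence of one edge maximizing all the $\psi_k$ at once. For example, $\psi_2(2,2)>\psi_2(1,4)$, whereas $\psi_4(2,2)<\psi_4(1,4)$.
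\end{remark}

\end{document}
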